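\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\bR}{{\mathbf{R}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sExt}{{\mathcal E}xt}
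\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\lrar}{\longrightarrow}

\begin{document}
\title{Flips as moduli stacks of periodic point sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The ground field is $\CC$.

\subsection{Flops and flips as moduli spaces}
Bridgeland \cite{br} constructed the flop of a smooth threefold as a moduli
space of perverse point sheaves, and deduced that it preserves the derived
category. Abramovich and Chen \cite{AC} carried this over to terminal flops and
to Francia flips, replacing a $\QQ$-Gorenstein variety $X$ by its canonical
covering stack $\cX$.

They pointed out two limitations. For flops, their moduli description of the
stack $\cX^+$ depends on a presentation of $\cX$, and they asked for one in
terms of $\cX$ itself. For flips, their proof needs to know $X^+$ beforehand.
The first difficulty does not arise for a Francia flip, where $X^+$ is a smooth
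variety. It does arise for other flips: $\cX^+$ may have nontrivial
stabilizers, while a simple object has no automorphisms other than scalars.

We treat this first difficulty for flips. The stabilizers are recovered by
attaching to a point sheaf $E$ a morphism $E\to E\otimes\omega$. No
presentation and no stability condition is chosen, and it is not necessary to
pass to a distinguished component.

By a {\em flip} we mean a diagram of normal varieties
$$X\ \lrar\ Y=\Spec R\ \longleftarrow\ X^+$$
in which both morphisms are projective, birational, small and not isomorphisms,
$X$ is klt, and $-K_X$ and $K_{X^+}$ are ample over $Y$. The relative Picard
numbers are arbitrary. Let $U\subset Y$ be the open set where $K_Y$ is
$\QQ$-Cartier, and let $\cU$ be its canonical covering stack. This is an open
substack of both $\cX$ and $\cX^+$. We write $\omega$ for the canonical line
bundle of any of the three stacks.

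\subsection{An algebra attached to the base of a flip}\label{Sec:algebra}
Define vector bundles on $\cU$ as follows. Put $T_0=\cO_\cU$. Given $T_m$,
choose generators $\xi_1,\dots,\xi_a$ of the $R$-module
$\Ext^1_\cU(T_m\otimes\omega,T_m)$, form the corresponding extension
\begin{equation}\label{Eq:universal}
0\to T_m^{\oplus a}\to N_m\to T_m\otimes\omega\to 0,
\end{equation}
and put $T_{m+1}=T_m\oplus N_m$. In the cases considered below these
$R$-modules are finitely generated, by Proposition \ref{Prop:extend}. Fix
$m\gg0$ and set
$$T=T_m,\qquad \Lambda=\End_\cU(T),\qquad \Omega=\Hom_\cU(T,T\otimes\omega).$$
Then $\Omega$ is a $\Lambda$-bimodule. Let $e\in\Lambda$ be the projection onto
$T_0$. The recipe involves only $Y$.

\begin{definition}
Let $B$ be a commutative $\CC$-algebra and $\Lambda_B=\Lambda\otimes_\CC B$. A
{\em periodic point module} over $B$ consists of
\begin{enumerate}
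\item a right $\Lambda_B$-module $M$, finitely generated and projective over $B$,
\item an isomorphism of $B$-modules $\epsilon\colon B\to Me$,
\item an invertible $B$-module $\ell$, and
\item an isomorphism $s\colon M\otimes_B\ell\to M\otimes^\bL_\Lambda\Omega$ in
$D(\Lambda_B)$.
\end{enumerate}
An isomorphism of periodic point modules is a pair of isomorphisms $M\to M'$
and $\ell\to\ell'$ compatible with $\epsilon$ and $s$. We denote the resulting
groupoid by $\cM(B)$.
\end{definition}

\begin{theorem}\label{Th:modules}
Let $X\to Y\leftarrow X^+$ be a flip, of any dimension, such that the fibers of
$X^+\to Y$ have dimension at most one. Then
\begin{enumerate}
\item $T$ extends to a tilting bundle on $\cX^+$, and
\item $\cM\simeq\cX^+$, and the universal line bundle $\ell$ is $\omega_{\cX^+}$.
\end{enumerate}
\end{theorem}

The hypothesis on the fibers holds for every threefold flip.

\subsection{Threefold flips}
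Now let $\dim X=3$ and suppose that $\cX$ is smooth. This is so, for example,
when $X$ has terminal quotient singularities. No assumption is made on $\cX^+$.
Let $V$ be the reflexive extension of $T$ to $\cX$. Write
$\cX_B=\cX\times\Spec B$, and let $\cB_B\subset D_{qc}(\cX_B)$ be the
localizing subcategory generated by the pullback of $V$.

\begin{definition}
A {\em periodic point sheaf} on $\cX/Y$ over $B$ consists of
\begin{enumerate}
\item an object $E\in\cB_B$ such that $\bR\Hom(V,E)$ is a finitely generated
projective $B$-module placed in degree $0$,
\item an isomorphism $\epsilon\colon B\to\bR\Gamma(E)$,
\item an invertible $B$-module $\ell$, and
\item a morphism $s\colon E\otimes_B\ell\to E\otimes\omega$ whose cone is
annihilated by $\bR\Hom(V,-)$.
\end{enumerate}
Isomorphisms are defined as before. We denote the groupoid by $\cW(B)$.
\end{definition}

\begin{theorem}\label{Th:threefold}
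Let $X\to Y\leftarrow X^+$ be a threefold flip with $\cX$ smooth. Then
\begin{enumerate}
\item there is a fully faithful $R$-linear functor
$\Phi\colon D_{qc}(\cX^+)\to D_{qc}(\cX)$ with image $\cB_\CC$, which sends
$\cO$ to $\cO$, preserves perfect complexes, and is not an equivalence, and
\item $\cW\simeq\cX^+$.
\end{enumerate}
In particular, if $\cX^+$ is also smooth, then $\Phi$ embeds $D^b(\cX^+)$ in
$D^b(\cX)$.
\end{theorem}

The example in Section \ref{Sec:example} shows that unbounded complexes must be
allowed, and that the last assertion fails for singular $\cX^+$.

\subsection{Earlier work}
The use of objects fixed by the Serre functor goes back to Bondal and Orlov
\cite{BO-rec}. Chan and Lerner \cite{CL} had the idea of including the
isomorphism in the data, and recovered weighted projective lines as stacks in
this way. The proof of Theorem \ref{Th:modules}(2) is a relative version of
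their idea. Our contribution there is the construction of a suitable algebra
from $Y$ alone.

Universal extensions were used by Van den Bergh \cite{VdB} to build tilting
bundles for morphisms with one-dimensional fibers, and Karmazyn \cite{Kar}
recovered the variety as a moduli space of modules over the resulting algebra.
Lemma \ref{Lem:rigid} is a geometric form of the depth argument of Iyama and
Wemyss \cite{IW}. For toric flips the embedding of derived categories is due to
Kawamata \cite{Kaw-francia,Kaw-log}.

\subsection{What is not proved}
These results fall short of the main conjecture in the subject
\cite{BO-icm,Kaw-D}, that a flip of smooth varieties of any dimension induces an
embedding of derived categories, and a flop an equivalence. The argument for
Theorem \ref{Th:threefold} uses that reflexive sheaves on a smooth threefold
have projective dimension at most one, and we have no replacement for this in
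higher dimension. (For general $K$-inequalities the embedding statement is
false from dimension three on \cite{ZZ}.)

Nor do we remove the second limitation of \cite{AC}. The moduli problems are
formulated without reference to $X^+$, apart from the size of $m$, but our proof
that they are representable uses the existence of the flip.

\subsection{Some generalities}\label{Sec:general}
The canonical covering stack of a klt variety $X$ is $\cX=[P/\GG_m]$, where
$P=\Spec_X\bigoplus_{j\in\ZZ}\cO_X(jK_X)$. It is a separated Deligne--Mumford
stack, and it is Gorenstein because index one covers of klt singularities are
canonical \cite[Chapter 5]{KM}. The morphism $\pi\colon\cX\to X$ is an
isomorphism in codimension one, $\pi_*$ is exact, and
$\pi_*\omega^j=\cO_X(jK_X)$.

In a flip, $X^+$ is again klt. The variety $Y$ has rational singularities, since
$X$ does and $H^i(X,\cO_X)=0$ for $i>0$ by Kawamata--Viehweg vanishing. In
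particular $R$ is Cohen--Macaulay. We have
\begin{equation}\label{Eq:KV}
H^i(\cX^+,\omega^j)=0\qquad\text{for } i>0,\ j\geq0.
\end{equation}
For $j=0$ this holds because $X^+$ and $Y$ have rational singularities. For
$j\geq1$ it is Kawamata--Viehweg vanishing for Weil divisors
\cite[Theorem 1-2-5]{KMM}.

The set $U$ is precisely the locus over which $X^+\to Y$ is an isomorphism, and
likewise for $X\to Y$. The fibers over $Z=Y\smallsetminus U$ have positive
dimension and the morphisms are small, so $Z$ has codimension at least three.

Perfect complexes on our stacks are compact. We use the following form of
derived Morita theory \cite{Keller}. Let $G$ be a perfect coherent sheaf with
$\Ext^i(G,G)=0$ for $i>0$, and let $\Lambda=\End(G)$. Then
$-\otimes^\bL_\Lambda G$ is a fully faithful functor from $D(\Lambda)$ to
$D_{qc}$. Its image is the localizing subcategory generated by $G$, and its
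right adjoint is $\bR\Hom(G,-)$. If $\bR\Hom(G,G\otimes\omega)=\Omega$ lies in
degree $0$, then, since $G$ is compact, there is a natural isomorphism
\begin{equation}\label{Eq:twist}
M\otimes^\bL_\Lambda\Omega\ \simeq\
\bR\Hom\big(G,(M\otimes^\bL_\Lambda G)\otimes\omega\big).
\end{equation}
By flat base change all of this remains true after taking the product with
$\Spec B$. A vector bundle $G$ as above is {\em tilting} if it generates
$D_{qc}$.

\section{The bundles $T_m$ on the flipped side}
In this section and the next, the fibers of $X^+\to Y$ have dimension at most
one. Thus $H^i(\cX^+,F)=0$ for $i\geq2$ and every quasi-coherent sheaf $F$.

\subsection{Restriction to $\cU$}

\begin{lemma}\label{Lem:restrict}
Let $G$ be a vector bundle on $\cX^+$ with $H^1(\cX^+,G^\vee\otimes\omega)=0$.
Then $H^i(\cX^+,G)\to H^i(\cU,G)$ is bijective for $i=0,1$.
\end{lemma}

{\bf Proof.} The sheaf $\pi_*(G^\vee\otimes\omega)$ is maximal Cohen--Macaulay.
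Its $\omega_{X^+}$-dual is $\pi_*G$, since both are reflexive and they agree in
codimension one. Put $Q=H^0(\cX^+,G^\vee\otimes\omega)$. By the hypothesis and
Grothendieck duality for $X^+\to Y$,
$$\bR\Gamma(\cX^+,G)\simeq\bR\Hom_R(Q,\omega_R).$$
Hence
$$\bR\Gamma_Z\,\bR\Gamma(\cX^+,G)\simeq\bR\Hom_R(Q,\bR\Gamma_Z\,\omega_R).$$
The module $\omega_R$ is maximal Cohen--Macaulay and $Z$ has codimension at
least three, so the right hand side has no cohomology in degrees $\leq2$. The
local cohomology sequence gives the result. \qed

\subsection{Extending the bundles}

\begin{proposition}\label{Prop:extend}
For every $m$, the bundle $T_m$ extends to a vector bundle on $\cX^+$, denoted
by the same letter, such that
\begin{enumerate}
\item $\Ext^1_{\cX^+}(T_m,T_m\otimes\omega^j)=0$ for all $j\geq0$,
\item $\Ext^1_\cU(T_m\otimes\omega,T_m)=\Ext^1_{\cX^+}(T_m\otimes\omega,T_m)$,
and this is a finitely generated $R$-module,
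\item $\Ext^1_\cU(T_m,T_m\otimes\omega^j)=0$ for $j=0,1$, and
\item the thick subcategory generated by $T_m$ contains
$\cO,\omega,\dots,\omega^m$.
\end{enumerate}
\end{proposition}

{\bf Proof.} First note that (1) implies (2) and (3). Indeed, if
$G=\sEnd(T_m)\otimes\omega^j$ with $j\leq1$, then
$G^\vee\otimes\omega=\sEnd(T_m)\otimes\omega^{1-j}$, and Lemma
\ref{Lem:restrict} applies to $G$. Take $j=-1$ for (2) and $j=0,1$ for (3).

We prove (1) and (4) by induction. The case $m=0$ is \eqref{Eq:KV}. Suppose that
they hold for $T_m$, and write $T=T_m$ and $N=N_m$. By (2), the sequence
\eqref{Eq:universal} is the restriction of an exact sequence of vector bundles
$$0\to T^{\oplus a}\to N\to T\otimes\omega\to0$$
on $\cX^+$. The thick subcategory generated by $T\oplus N$ contains $T$ and
$T\otimes\omega$, which gives (4).

For (1), let $j\geq0$. All Ext groups below are taken on $\cX^+$. The bundle
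$N\otimes\omega^j$ is an extension of $T\otimes\omega^{j+1}$ by copies of
$T\otimes\omega^j$. It therefore suffices to show
$$\Ext^1(T\oplus N,\,T\otimes\omega^j)=0\qquad\text{for all }j\geq0.$$
For the summand $T$ this is the inductive hypothesis. For $N$ we have an exact
sequence
$$\Hom(T^{\oplus a},T\otimes\omega^j)\to
\Ext^1(T\otimes\omega,T\otimes\omega^j)\to\Ext^1(N,T\otimes\omega^j)\to0.$$
If $j\geq1$, the middle term vanishes by induction. If $j=0$, the first arrow is
surjective, as its image contains the generators $\xi_1,\dots,\xi_a$. \qed

\subsection{Generation}\label{Sec:generation}
Write $\cX^+=[P/\GG_m]$, and put
$$A=\Gamma(P,\cO_P)=\bigoplus_{j\in\ZZ}H^0(\cX^+,\omega^j).$$
Choose $r>0$ such that $rK_{X^+}$ is Cartier and is generated by sections
$y_1,\dots,y_c$. Since $K_{X^+}$ is ample over the affine variety $Y$, each open
set $\{y_i\neq0\}\subset P$ is affine, with coordinate ring $A[y_i^{-1}]$.
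Consequently $P$ is the complement of $\{y_1=\dots=y_c=0\}$ in $\Spec A$, and we
have a quasi-compact open immersion
$$\iota\colon\ \cX^+_B\ \lrar\ [\,\Spec(A\otimes B)\,/\,\GG_m\,].$$
The functor $\bR\iota_*$ is fully faithful. It takes $F$ to the complex of graded
modules $\bigoplus_j\bR\Gamma(F\otimes\omega^j)$. In particular the line bundles
$\omega^j$, $j\in\ZZ$, generate $D_{qc}(\cX^+_B)$.

{\bf Proof of Theorem \ref{Th:modules}(1).} The Koszul complex of
$y_1,\dots,y_c$ is an exact sequence
\begin{equation}\label{Eq:koszul}
0\to\cO\to(\omega^r)^{\oplus c}\to\dots\to\omega^{cr}\to0
\end{equation}
on $\cX^+$. Its twists show, by ascending and descending induction on $j$, that
every $\omega^j$ lies in the thick subcategory generated by
$\cO,\omega,\dots,\omega^{cr-1}$. By Proposition \ref{Prop:extend}, $T_m$ is
tilting for all $m\geq cr-1$. \qed

From now on $T=T_m$ for such an $m$. The complement of $\cU$ has codimension at
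least two, so $\Lambda$ and $\Omega$ may be computed on $\cX^+$.

\section{Moduli of periodic point modules}

\subsection{Periodic objects on $\cX^+$}
Let $\cM'(B)$ be the groupoid of quadruples $(F,\epsilon,\ell,s)$, where
$F\in D_{qc}(\cX^+_B)$, where $\ell$ is an invertible $B$-module, and where
$$\epsilon\colon B\to\bR\Gamma(F),\qquad
s\colon F\otimes_B\ell\to F\otimes\omega$$
are isomorphisms.

A morphism $x\colon\Spec B\to\cX^+$ gives such a quadruple. Its graph
$\gamma\colon\Spec B\to\cX^+_B$ is finite. We take $F_x=\gamma_*\cO$ and
$\ell=x^*\omega$, with the evident $\epsilon$ and with $s$ given by the
projection formula. Note that $\gamma$ is not a closed immersion at a stacky
point, so $F_x$ need not be a quotient of the structure sheaf.

\begin{lemma}\label{Lem:periodic}
The functor $\cX^+(B)\to\cM'(B)$ is an equivalence.
\end{lemma}

{\bf Proof.} For an invertible module $\ell$, let $L$ be the graded ring
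$\bigoplus_{j\in\ZZ}\ell^{\otimes j}$. By Section \ref{Sec:generation}, an object
of $\cX^+(B)$ amounts to a module $\ell$ together with a homomorphism of graded
$\CC$-algebras $\alpha\colon A\to L$ such that the elements $\alpha(y_i)$
generate the unit ideal. An isomorphism is an isomorphism $\ell\to\ell'$
compatible with $\alpha$ and $\alpha'$. In these terms $\bR\iota_*F_x$ is $L$,
regarded as a graded $A\otimes B$-module through $\alpha$.

Let $(F,\epsilon,\ell,s)$ be in $\cM'(B)$. Using $\epsilon$ and iterating $s$ or
its inverse, we obtain isomorphisms
$\ell^{\otimes j}\simeq\bR\Gamma(F\otimes\omega^j)$ for all $j\in\ZZ$. Thus
$\bR\iota_*F$ is concentrated in cohomological degree $0$, and is identified
with $L$ as a graded $B$-module. Under this identification $s$ becomes the
multiplication $L\otimes_B\ell\to L(1)$.

The action of $A$ on $L$ commutes with $B$ and with $s$, so it is $L$-linear.
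It is therefore given by a graded homomorphism $\alpha\colon A\to L$. Tensor
\eqref{Eq:koszul} with $F$ and apply $\bR\iota_*$. We find that the Koszul
complex of the $\alpha(y_i)$ on $L$ is exact, so these elements generate the unit
ideal. Hence $(\ell,\alpha)$ defines a point $x\in\cX^+(B)$. Since $\bR\iota_*$
is fully faithful, the given quadruple is isomorphic to the one attached to $x$.

Finally, consider an isomorphism between the quadruples attached to
$(\ell,\alpha)$ and $(\ell',\alpha')$. It consists of an isomorphism
$\lambda\colon\ell\to\ell'$ and an isomorphism $\phi\colon L\to L'$ of graded
$A\otimes B$-modules. Compatibility with $\epsilon$ says that $\phi$ is the
identity in degree $0$. Compatibility with $s$ then says that $\phi$ is
$\lambda^{\otimes j}$ in degree $j$. This map is $A$-linear exactly when it
carries $\alpha$ to $\alpha'$. So the functor is fully faithful. \qed

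\subsection{Proof of Theorem \ref{Th:modules}(2)}
By part (1) and Section \ref{Sec:general}, the functor $\bR\Hom(T,-)$ is an
equivalence $D_{qc}(\cX^+_B)\to D(\Lambda_B)$. If it takes $F$ to $M$, then
$\bR\Gamma(F)=Me$. By Proposition \ref{Prop:extend}(1) and \eqref{Eq:twist}, it
takes $F\otimes\omega$ to $M\otimes^\bL_\Lambda\Omega$.

It therefore identifies $\cM(B)$ with the full subgroupoid of $\cM'(B)$ on which
$\bR\Hom(T,F)$ is a finitely generated projective $B$-module in degree $0$. By
Lemma \ref{Lem:periodic} this is all of $\cM'(B)$, since
$\bR\Hom(T,F_x)=x^*T^\vee$. We obtain equivalences
$$\cX^+(B)\ \lrar\ \cM(B),\qquad x\mapsto(M,\ell)=(x^*T^\vee,\,x^*\omega),$$
compatible with change of $B$. \qed

\section{Threefold flips}
In this section $\dim X=3$ and $\cX$ is smooth.

\subsection{The sheaf $V$}
Let $i\colon\cU\to\cX$ be the inclusion and let $C$ be the complement of $\cU$,
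which is a curve. Then $V=i_*T$. It is a reflexive coherent sheaf, it is perfect
because $\cX$ is smooth, and it has $\cO_\cX$ as a summand.

\begin{lemma}\label{Lem:rigid}
We have $\bR\Hom_\cX(V,V)=\Lambda$ and $\bR\Hom_\cX(V,V\otimes\omega)=\Omega$.
\end{lemma}

{\bf Proof.} Let $V'=V\otimes\omega^j$ with $j=0$ or $1$. The sheaf $V'$ is
reflexive and $C$ has codimension two, so the local cohomology sheaves of $V'$
along $C$ vanish in degrees $0$ and $1$. Hence $\Ext^k_C(V,V')=0$ for $k\leq1$.
The restriction map
$$\Ext^k_\cX(V,V')\ \lrar\ \Ext^k_\cU(T,T\otimes\omega^j)$$
is therefore bijective for $k=0$ and injective for $k=1$. For $k=1$ its target
vanishes by Proposition \ref{Prop:extend}(3).

It remains to treat $k\geq2$. A reflexive sheaf on a smooth three-dimensional
stack has projective dimension at most one, and is locally free away from
finitely many points. So $\sExt^q(V,V')=0$ for $q\geq2$, and $\sExt^1(V,V')$ has
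zero-dimensional support. Also $H^p(\cX,\sHom(V,V'))=0$ for $p\geq2$, because
the fibers of $X\to Y$ have dimension at most one. Every term of total degree at
least two in the local-to-global spectral sequence is zero. \qed

\subsection{Proof of Theorem \ref{Th:threefold}}
Define
$$\Phi(F)=\bR\Hom_{\cX^+}(T,F)\otimes^\bL_\Lambda V.$$
The first step is an equivalence by Theorem \ref{Th:modules}(1). The second is
fully faithful with image $\cB_\CC$, by Lemma \ref{Lem:rigid} and Section
\ref{Sec:general}. We have $\Phi(T)=V$ and $\Phi(\cO)=\cO$. Since $\Perf(\cX^+)$
is the thick subcategory generated by $T$, the functor $\Phi$ preserves perfect
complexes.

Suppose that $\Phi$ were an equivalence. Applying \eqref{Eq:twist} on both
stacks, we see that it would commute with $-\otimes\omega$. It would follow that
$H^1(\cX,\omega^j)=H^1(\cX^+,\omega^j)=0$ for all $j\geq0$. But let
$\Gamma\subset X$ be a flipping curve, and take $j$ large with $jK_X$ Cartier.
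Then $H^1(X,\cO_X(jK_X))$ surjects onto $H^1(\Gamma,\cO_\Gamma(jK_X))$, which is
nonzero because $K_X\cdot\Gamma<0$. This proves (1).

For (2), the functor $M\mapsto E=M\otimes^\bL_\Lambda V$ is an equivalence
$D(\Lambda_B)\to\cB_B$. Its inverse is $\bR\Hom(V,-)$, and $\bR\Gamma(E)=Me$.
Adjunction, Lemma \ref{Lem:rigid} and \eqref{Eq:twist} give
$$\Hom(E\otimes_B\ell,\,E\otimes\omega)\ =\
\Hom(M\otimes_B\ell,\,M\otimes^\bL_\Lambda\Omega),$$
and this identification takes $s$ to $\bR\Hom(V,s)$. The latter is an
isomorphism exactly when $\bR\Hom(V,-)$ annihilates the cone of $s$. Thus
$\cW(B)\simeq\cM(B)$, compatibly with change of $B$, and Theorem
\ref{Th:modules}(2) completes the proof. \qed

\subsection{An example}\label{Sec:example}
The following is a hypersurface flip, of the kind studied by Brown \cite{Brown}.
Let $\GG_m$ act on
$$H=\{\,x_1y_1=x_2x_3\,\}\subset\CC^5$$
with weights $(3,1,1,-1,-1)$ on the coordinates $(x_1,x_2,x_3,y_1,y_2)$. Set
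$$\cX=[\,(H\smallsetminus\{x=0\})/\GG_m\,],\qquad
\cX^+=[\,(H\smallsetminus\{y=0\})/\GG_m\,].$$
The two deleted loci have codimension two in $H$, and adjunction gives
$\omega=\cO(-1)$. So these are the canonical covering stacks of a flip over
$Y=H/\!/\GG_m$.

The singular locus of $H$ is the $y_2$-axis. Hence $\cX$ is smooth, and $X$ has
a single singular point, which is terminal of type $\frac13(1,1,2)$. The stack
$\cX^+$ is a variety, with an ordinary double point $p$ at the origin of the
chart $y_2=1$.

We have $\Ext^k(\cO_p,\cO_p)\neq0$ for all $k\geq0$, whereas an object of
$D^b(\cX)$ has only finitely many nonzero self-extension groups. So there is no
fully faithful exact functor $D^b(\cX^+)\to D^b(\cX)$. For the same reason the
periodic point sheaf $\Phi(\cO_p)$ is not in $D^b(\cX)$. Theorem
\ref{Th:threefold} still applies, and recovers $X^+$ together with its node.

\end{document}
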